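\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\def\H{\mathcal{H}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cea}{C_{\mathrm{ea}}}
\newcommand{\Cfb}{C_{\mathrm{fb}}}

\newcounter{lemma}\newcounter{theorem}\newcounter{property}
\newcounter{corol}\newcounter{remark}
\newenvironment{lemma}{\par\medskip\refstepcounter{lemma}\textbf{Lemma \thelemma.}\ \itshape}{\par\medskip}
\newenvironment{theorem}{\par\medskip\refstepcounter{theorem}\textbf{Theorem \thetheorem.}\ \itshape}{\par\medskip}
\newenvironment{property}{\par\medskip\refstepcounter{property}\textbf{Proposition \theproperty.}\ \itshape}{\par\medskip}
\newenvironment{corollary}{\par\medskip\refstepcounter{corol}\textbf{Corollary \thecorol.}\ \itshape}{\par\medskip}
\newenvironment{remark}{\par\medskip\refstepcounter{remark}\textbf{Remark \theremark.}\ }{\par\medskip}

\begin{document}

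\title{On the entanglement needed to attain the entanglement-assisted classical capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least rate of shared entanglement at which a quantum channel attains its
entanglement-assisted classical capacity is expressed by a single-letter
formula. The formula covers arbitrary infinite-dimensional channels with an
energy constraint and is not changed by classical feedback. A necessary and
sufficient condition for coincidence of the assisted capacity with the
regularized unassisted capacity is derived from it.

For every finite-dimensional channel, the additivity of the assisted capacity
is shown to persist when a small price is put on entanglement. Consequently,
for almost every channel the capacity with limited entanglement is given, on a
whole interval of rates below saturation, by a maximum over a single input
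state.
\end{abstract}

\section{Introduction}

The ability of a quantum channel $\Phi$ to carry classical messages is
described by two basic quantities. The unassisted capacity $C$ is the
regularization of the $\chi$-capacity $C_\chi$, and the regularization cannot
be dropped \cite{Has}. The entanglement-assisted capacity $\Cea$ is the maximum
of the quantum mutual information $I(\rho,\Phi)$ over a single input state
\cite{BSST}. Holevo and Shirokov \cite{HS} established the second formula for
all infinite-dimensional channels with a constraint
\begin{equation}\label{lc}
\Tr\rho F\le N
\end{equation}
and studied when the assistance brings no gain. Continuing \cite{Sh12}, they
found a necessary condition for the equality $C_\chi=\Cea$. Their argument
deals with one use of the channel and does not reach the operational equality
$C=\Cea$.

Both capacities are values of one function, the capacity $C(r)$ assisted by
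entanglement at rate $r$. Shor's formula for it \cite{Shor} is regularized, and
it can be superadditive even when the $\chi$-capacity is additive \cite{ZZS}.
The regularization has been removed in special cases, such as Hadamard and
erasure channels \cite{BHTW,Wilde} and, at $r=0$, Gaussian channels \cite{GA}.
For a general channel we know of no single-letter expression either for the
rate $r_*$ at which $C(r)$ reaches $\Cea$ or for any part of the curve below
this rate.

The first part of the paper determines $r_*$ for an arbitrary channel (Theorem
\ref{sat}). The protocol of \cite{BSST} consumes entanglement at the rate
$H(\rho)$, where $\rho$ is an optimal input state. We show that an explicitly
described part of this entropy is necessary and sufficient, even if unlimited
classical feedback is allowed. In Section 4 we deduce a criterion for $C=\Cea$.
We also find that a thermal attenuator or amplifier needs the full entropy of
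the thermal input, however noisy the channel is.

The second part concerns finite-dimensional channels. We prove that Shor's
formula is additive wherever the slope of the curve is small enough (Theorem
\ref{add}). No symmetry, degradability or weakness of the noise is assumed. For
almost every channel this gives
\begin{equation*}
C(r)=\max\{I(\rho,\Phi)\,:\,H(\rho)\le r\},\qquad r\ge r_0,
\end{equation*}
with some $r_0<r_*$. We do not determine $C(r)$ for small $r$.

The decomposition used in Theorem \ref{sat} is of the Koashi--Imoto type
\cite{KI,JP}. Its rigidity under asymptotically small errors is in the spirit of
the G\'acs--K\"orner theorem \cite{GK} and of the results on quantum sources in
\cite{WSM,KW}. Theorem \ref{add} may be compared with the recent single-letter
formulas for the quantum capacity of low-noise channels \cite{LN1,LN2,LN3}, the
last of which also relies on interpolation. There the small parameter is the
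noise, while here it is the price of entanglement.

The Appendix contains the strong data processing inequality for product
channels which is needed for Theorem \ref{add}.

\section{Preliminaries}

All Hilbert spaces are separable. A channel $\Phi$ from $A$ to $B$ has the form
$\Phi[\rho]=\Tr_EV\rho V^*$ with an isometry $V:\H_A\to\H_B\otimes\H_E$. Its
complementary channel is $\widehat\Phi[\rho]=\Tr_BV\rho V^*$ and its dual is
$\Phi^*[Y]=V^*(Y\otimes I_E)V$, $Y\in\mathfrak B(\H_B)$. We write $H(\rho)$ for
the entropy, $H(\rho\|\sigma)$ for the relative entropy, and
$I(\rho,\Phi)=I(R;B)$, where $R$ purifies the input state $\rho$.

The conditional mutual information $I(A;D|S)\in[0,+\infty]$ is defined for all
states of infinite-dimensional systems \cite{Sh16}. It obeys the chain rule,
does not increase under channels acting on $A$ or on $D$, and equals $I(A;D|G)$
if the state of $ADSG$ is pure. If $H(A)<+\infty$, the conditional entropy
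$H(A|S)$ is well defined \cite{Kuz} and
\begin{equation}\label{wm}
I(A;D|S)=H(A|S)-H(A|SD),\qquad H(A|S)+H(A|G)\ge0,
\end{equation}
with equality in the last relation for pure states of $ASG$.

We will use Petz's theorem in the following form \cite{Petz,JP}. If $\Lambda$ is
a channel and $H(\Lambda[\sigma]\|\Lambda[\rho])=H(\sigma\|\rho)<+\infty$, then
some channel maps $\Lambda[\sigma],\Lambda[\rho]$ back to $\sigma,\rho$. If such
a channel exists and $\sigma,\rho$ have the same support projector $P$, then
\begin{equation}\label{petz}
P\Lambda^*\!\left[\Lambda[\sigma]^{it}\Lambda[\rho]^{-it}\right]P
=\sigma^{it}\rho^{-it},\qquad t\in\mathbb R,
\end{equation}
the powers being taken on the supports.\medskip

The operator $F\ge0$ in (\ref{lc}) is always assumed to satisfy
\begin{equation}\label{gibbs}
\Tr\exp(-\beta F)<+\infty\quad\text{for all }\beta>0,
\end{equation}
and $N$ is not less than its lowest eigenvalue $N_0$. This includes systems of
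oscillators, as well as unconstrained finite-dimensional channels ($F=0$). The
set $\mathcal A$ of states satisfying (\ref{lc}) is then compact, the functions
$H(\rho)$ and $I(\rho,\Phi)$ are continuous on it, and
$\Cea=\max_{\rho\in\mathcal A}I(\rho,\Phi)$ \cite[Sections 3 and 5]{HS}. We
denote the set of maximizers by $\mathcal O$. By \cite{Win}, the function
$H(A|S)$ is uniformly continuous in the trace norm on the set of states whose
$A$-marginal satisfies (\ref{lc}), with a modulus of continuity depending only
on $F$ and $N$.\medskip

A \emph{protocol with feedback} of length $n$ is as follows. The message $M$ is
uniformly distributed on a set of size $|M|$. Independently of it, the sender
and the receiver share a pure state of their memories $S_0$ and $D_0$. At step
$i$ the sender applies a channel $S_{i-1}\to S_iA_i$, which depends on $M$ and
on $W^{i-1}=(W_1,\dots,W_{i-1})$, and $\Phi$ transforms $A_i$ into $B_i$. The
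receiver then applies an instrument $D_{i-1}B_i\to D_i$, which depends on
$W^{i-1}$, and reports its finitely valued outcome $W_i$ to the sender. Finally
the receiver estimates $M$ from $D_nW^n$. The average states $\rho_i$ of the
inputs $A_i$ must satisfy $\sum_i\Tr\rho_iF\le nN$.

Let $\Cfb(r)$ be the supremum of the rates $\liminf n^{-1}\log|M|$ over
sequences of protocols with vanishing error probability and
$\limsup n^{-1}H(D_0)\le r$. Let $C(r)$ be the same supremum over protocols in
which all $W_i$ are trivial. Both functions are nondecreasing and, by a diagonal
argument, right-continuous. Clearly
\begin{equation}\label{chain}
C_\chi\le C\le C(r)\le\Cfb(r).
\end{equation}

For a finite ensemble $\mu=\{\pi_x,\rho_x\}$ of input states put
\begin{equation*}
I(\mu,\Phi)=I(XR;B),\qquad e(\mu)=\sum_x\pi_xH(\rho_x),
\end{equation*}
where $X$ is the classical label and $R$ purifies each $\rho_x$. In finite
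dimensions
\begin{equation}\label{imu}
I(\mu,\Phi)=H(\Phi[\bar\rho])+\sum_x\pi_x\left(H(\rho_x)-H(\widehat\Phi[\rho_x])\right),
\qquad\bar\rho=\sum_x\pi_x\rho_x .
\end{equation}
Shor's theorem \cite{Shor} states that for a finite-dimensional unconstrained
channel
\begin{equation}\label{shor}
C(r)=\lim_{n\to\infty}\frac1nC^{(1)}(\Phi^{\otimes n},nr),\qquad
C^{(1)}(\Phi,r)=\max_{\mu:\,e(\mu)\le r}I(\mu,\Phi).
\end{equation}
The codes achieving the rate $I(\mu,\Phi)$ at the entanglement rate $e(\mu)$ can
be chosen so that every message produces an input
$\rho_{x_1}\otimes\dots\otimes\rho_{x_n}$ with a typical string
$(x_1,\dots,x_n)$ \cite[Ch.~22]{Wilde}. They therefore respect the energy
constraint whenever $\Tr\bar\rho F<N$.

The following observation will be used several times.

\begin{lemma}\label{refine}
Let the states of the ensemble $\mu$ be supported by a projector $P$. Let
$P=\sum_z\Pi_z$, where the projectors $\Pi_z$ commute with all the operators
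$P\Phi^*[Y]P$. Then the ensemble $\mu'$ formed by the operators
$\pi_x\Pi_z\rho_x\Pi_z$ satisfies $I(\mu',\Phi)\ge I(\mu,\Phi)$ and
$e(\mu')\le e(\mu)$.
\end{lemma}

\textbf{Proof.} Perform the measurement $\{\Pi_z\}$ on the purified input and
call its outcome $Z$. Given $X$ and $Z$, the state of $RA$ is still pure. The
output state of $XRB$ is unchanged, since
$\sum_z\Pi_z\Phi^*[Y]\Pi_z=P\Phi^*[Y]P$. It remains to note that
$I(XZR;B)\ge I(XR;B)$ and $H(R|XZ)\le H(R|X)$. $\square$

\section{The least sufficient rate of entanglement}

Let $\rho$ be an input state with support $\H_\rho$ and support projector $P$.
Denote by $\mathcal N_\rho$ the von Neumann algebra on $\H_\rho$ generated by
the operators
\begin{equation*}
\rho^{it}P\Phi^*[Y]P\rho^{-it},\qquad Y\in\mathfrak B(\H_B),\ t\in\mathbb R .
\end{equation*}
It is invariant under the modular group of $\rho$. By Takesaki's theorem it is
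the range of a normal conditional expectation preserving $\rho$, and hence (see
\cite{JP}) there is a decomposition
\begin{equation}\label{dec}
\H_\rho=\bigoplus_jK_j\otimes L_j,\qquad
\mathcal N_\rho=\bigoplus_j\mathfrak B(K_j)\otimes I_{L_j},\qquad
\rho=\bigoplus_jp_j\,\tau_j\otimes\lambda_j,
\end{equation}
where $\{p_j\}$ is a probability distribution and $\tau_j,\lambda_j$ are
nondegenerate states. We put
\begin{equation*}
H_q(\rho,\Phi)=\sum_jp_jH(\tau_j).
\end{equation*}
Informally, the index $j$ is seen by the receiver only as a classical variable,
and the systems $L_j$ are not seen at all. The quantity $H_q$ is the entropy of
what remains.

\begin{theorem}\label{sat}
Let $\Phi$ be an arbitrary channel with the constraint (\ref{lc}), where $F$
satisfies (\ref{gibbs}). Then the minimum
\begin{equation}\label{rstar}
r_*=\min_{\rho\in\mathcal O}H_q(\rho,\Phi)
\end{equation}
is attained, and
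\begin{equation*}
C(r)=\Cfb(r)=\Cea\ \ \text{if }r\ge r_*,\qquad
C(r)\le\Cfb(r)<\Cea\ \ \text{if }r<r_* .
\end{equation*}
\end{theorem}

We need a truncation adapted to (\ref{dec}). Fix eigenbases of $\tau_j$ and
$\lambda_j$, and let $Q_m=\bigoplus_{j\le m}Q_{j,m}'\otimes Q_{j,m}''$, where the
two factors project onto the first $m$ vectors of these bases. Let
$q_m=\Tr Q_m\rho$ and
\begin{equation*}
\rho_m=q_m^{-1}Q_m\rho Q_m=\bigoplus_{j\le m}p_{j,m}\,\tau_{j,m}\otimes\lambda_{j,m}.
\end{equation*}
Then $q_m\to1$, $\rho_m\to\rho$ and $q_m\rho_m\le\rho$. For $\rho\in\mathcal A$
it follows that the quadratic form of $F$ is bounded on the range of $Q_m$ and
that
\begin{equation}\label{trunc}
\Tr\rho_mF\le N/q_m,\qquad
h_m\doteq\sum_jp_{j,m}H(\tau_{j,m})\le H_q(\rho,\Phi)/q_m ,
\end{equation}
the second inequality by concavity of the entropy. Together with lower
semicontinuity of the entropy, it gives $h_m\to H_q(\rho,\Phi)$.\medskip

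\textbf{Proof.} We first show that $C(r)\ge\Cea$ if $r\ge H_q(\rho,\Phi)$ for
some $\rho\in\mathcal O$. Apply Lemma \ref{refine} to the single state $\rho_m$
and to the projectors $I_{K_j}\otimes|l\rangle\langle l|$, where $|l\rangle$
runs over the eigenbasis of $\lambda_j$. We get a finite ensemble $\mu_m$ with
the average state $\rho_m$ such that $e(\mu_m)=h_m$ and
$I(\mu_m,\Phi)\ge I(\rho_m,\Phi)$.

If $N=N_0$, then $\rho$ has finite rank, so that $\rho_m=\rho$ for large $m$,
and all inputs built from $\mu_m$ satisfy the constraint. If $N>N_0$, add to
$\mu_m$ a ground state of $F$ with a small probability $t$. By (\ref{trunc}),
for large $m$ the new ensemble has mean energy less than $N$ and uses
entanglement at most $H_q(\rho,\Phi)$. Its information is at least
$(1-t)I(\rho_m,\Phi)$. In both cases the input is finite-dimensional. The
receiver can make the output finite-dimensional at an arbitrarily small loss, by
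lower semicontinuity of the mutual information. Shor's coding theorem now
applies, and it remains to let $m\to\infty$ and $t\to0$.\medskip

We turn to the converse. Consider a protocol with feedback of length $n$ with
error probability $p_e$. Choose $i$ uniformly in $\{1,\dots,n\}$ and put
\begin{equation*}
X=(i,M,W^{i-1}),\qquad S=S_i,\qquad A=A_i,\qquad D=D_{i-1}.
\end{equation*}
For each value of $X$ purify the state of $SAD$ by a system $G$, and denote the
resulting state of $XSADG$ by $\omega$. Then $\omega_A\in\mathcal A$. The state
$\omega$ is purified by a copy $\bar X$ of the register $X$. Put $T=\bar XSG$,
apply the isometry $V$ to $A$, and define
\begin{equation}\label{eps}
\varepsilon\doteq I(T;B|XD)=I(T;B|E)=I(T;A)-I(T;E).
\end{equation}
Since $XDT$ purifies $A$, the chain rule gives
$I(\omega_A,\Phi)=I(XD;B)+\varepsilon$. On the other hand,
\begin{equation*}
I(M;D_nW^n)\le\sum_{i=1}^nI(M;B_i|D_{i-1}W^{i-1})\le nI(XD;B).
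\end{equation*}
By Fano's inequality,
\begin{equation}\label{fano}
\frac{(1-p_e)\log|M|-\log2}{n}\le I(\omega_A,\Phi)-\varepsilon .
\end{equation}
In particular $\Cfb(r)\le\Cea$, as in \cite{Bow}.

Next we follow the quantities $J_i=I(S_i;D_i|MW^i)$, starting from
$J_0=2H(D_0)$. They cannot be increased by local operations, nor by conditioning
on the receiver's outcome. Hence
\begin{equation*}
I(S_iA_i;D_{i-1}|MW^{i-1})\le J_{i-1},\qquad
J_i\le I(S_i;B_iD_{i-1}|MW^{i-1}).
\end{equation*}
Expanding both expressions by the chain rule, we obtain
\begin{equation*}
J_i+I(A_i;D_{i-1}|S_iMW^{i-1})\le J_{i-1}+I(S_i;B_i|D_{i-1}MW^{i-1}).
\end{equation*}
The last term is at most $2H(A_i)$, so all $J_i$ are finite if $J_0$ is.
Summation over $i$ gives $I(A;D|SX)\le J_0/n+I(S;B|DX)$. Here
$I(S;B|DX)\le\varepsilon$, while $I(A;D|SX)=H(A|XS)+H(A|XG)$ by (\ref{wm}). Thus
\begin{equation}\label{cost}
H(A|XS)+H(A|XG)\le\frac{2H(D_0)}{n}+\varepsilon .
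\end{equation}

Suppose now that $\Cfb(r)=\Cea$. Take protocols whose rates tend to $\Cea$,
whose errors tend to zero, and for which $\limsup n^{-1}H(D_0)\le r$. Denote the
corresponding states by $\omega^k$. By (\ref{fano}), $\varepsilon_k\to0$ and
$I(\omega_A^k,\Phi)\to\Cea$. After passing to a subsequence, $\omega^k_A$
converges to a state $\rho\in\mathcal O$. The marginals on $AXSG$ and on
$A\bar XSG$ are the same, so Lemma \ref{rigid} below applies. Together with
(\ref{cost}) it yields $H_q(\rho,\Phi)\le r$.

This proves the theorem with the infimum in place of the minimum in
(\ref{rstar}), the value $r=r_*$ being covered by right-continuity. The converse
at $r=r_*$ then shows that the infimum is attained.

\begin{lemma}\label{rigid}
Let $\omega^k$ be states of systems $AT$, where $T=XSG$ may depend on $k$ and
$X$ is classical. Suppose that $\omega_A^k\in\mathcal A$, $\omega_A^k\to\rho$
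and $I(T;A)-I(T;E)\to0$. Then
\begin{equation*}
\liminf_{k\to\infty}\left[H(A|XS)_{\omega^k}+H(A|XG)_{\omega^k}\right]\ge2H_q(\rho,\Phi).
\end{equation*}
\end{lemma}

\textbf{Proof of the lemma.} Let $P_j$ be the projector onto $K_j\otimes L_j$
and define a trace non-increasing completely positive map by
\begin{equation*}
\mathcal E[\sigma]=\bigoplus_j\tau_j\otimes\Tr_{K_j}P_j\sigma P_j .
\end{equation*}

We begin with the exact case. Let $\sigma$ be a state such that
\begin{equation}\label{suff}
H(\widehat\Phi[\sigma]\|\widehat\Phi[\rho])=H(\sigma\|\rho)<+\infty .
\end{equation}
We claim that $\mathcal E[\sigma]=\sigma$. A channel recovering $\sigma$ and
$\rho$ also recovers $\sigma'=(\sigma+\rho)/2$. Consider the unitary operators
$u_t=\sigma'^{\,it}\rho^{-it}$ on $\H_\rho$ and the contractions
$Z_t=\widehat\Phi[\sigma']^{it}\widehat\Phi[\rho]^{-it}$. By (\ref{petz}), for a
unit vector $\xi\in\H_\rho$ the inner product of $Vu_t\xi$ and
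$(I_B\otimes Z_t)V\xi$ equals $1$. These two vectors therefore coincide, and the
same is true with $u_t^*$ and $Z_t^*$. Since $I_B\otimes Z_t$ commutes with
$Y\otimes I_E$, the operator $u_t$ commutes with $P\Phi^*[Y]P$. So does
$\rho^{is}u_t\rho^{-is}=u_s^*u_{s+t}$ for every $s$. Hence $u_t$ belongs to the
commutant $\bigoplus_jI_{K_j}\otimes\mathfrak B(L_j)$ of $\mathcal N_\rho$, and
\begin{equation*}
\sigma'^{\,it}=u_t\rho^{it}=\bigoplus_j\tau_j^{it}\otimes w_{j,t}
\end{equation*}
with unitary groups $w_{j,t}$. It follows that $\sigma'$ is of the form
$\bigoplus_j\tau_j\otimes\sigma_j'$, which proves the claim.

Next we show that
\begin{equation}\label{weak}
\delta_k\doteq\sup_{0\le Y\le I_T}
\left\|(\Id-\mathcal E)\left[\Tr_T(I_A\otimes Y)\omega^k\right]\right\|_1\to0 .
\end{equation}
Take any operators $0\le Y_k\le I_T$ and put
$\sigma_k=\Tr_T(I_A\otimes Y_k)\omega^k$. Since $0\le\sigma_k\le\omega_A^k$,
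these operators have bounded trace and bounded energy, and so form a relatively
compact set. It suffices to check that each limit point $\sigma$ is fixed by
$\mathcal E$. Let $U$ be the outcome of the measurement $\{Y_k,I-Y_k\}$. Then
\begin{equation*}
0\le I(U;A)-I(U;E)=I(U;B|E)\le I(T;B|E)\to0 .
\end{equation*}
As $U$ is binary, $I(U;A)$ and $I(U;E)$ are continuous in the state. Therefore
$\widehat\Phi$ preserves the $\chi$-quantity of the ensemble formed by $\sigma$
and $\rho-\sigma$. If $\sigma\ne0$, the state $\sigma/\Tr\sigma$ must then
satisfy (\ref{suff}). This proves (\ref{weak}).

Fix $m$. By (\ref{weak}), every matrix element of
$\omega^k-(\mathcal E\otimes\Id_T)[\omega^k]$ between two unit vectors of $\H_A$
is an operator on $\H_T$ of trace norm at most $4\delta_k$. Since $Q_m$ has
finite rank,
\begin{equation*}
\left\|Q_m\left(\omega^k-(\mathcal E\otimes\Id_T)[\omega^k]\right)Q_m\right\|_1\to0 .
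\end{equation*}
Let $\tilde\omega^k$ be the state proportional to
$Q_m(\mathcal E\otimes\Id_T)[\omega^k]Q_m$. Then $\tilde\omega^k_A\to\rho_m$
and, by the gentle measurement lemma,
\begin{equation}\label{close}
\limsup_{k\to\infty}\|\omega^k-\tilde\omega^k\|_1\le2\sqrt{1-q_m}.
\end{equation}
By (\ref{trunc}), if $m$ is large, then $\Tr\tilde\omega_A^kF\le N+1$ for all
large $k$.

The state $\tilde\omega^k$ has the form $\bigoplus_j\tau_{j,m}\otimes\nu_j^k$,
where $\nu_j^k$ acts on $L_j\otimes\H_T$ and $\Tr\nu_j^k\to p_{j,m}$. Regard
$\nu^k=\bigoplus_j\nu_j^k$ as a state of $LT$, where $L=\bigoplus_jL_j$. Then
\begin{multline*}
H(A|XS)_{\tilde\omega^k}+H(A|XG)_{\tilde\omega^k}\\
=2\sum_j(\Tr\nu_j^k)H(\tau_{j,m})+H(L|XS)_{\nu^k}+H(L|XG)_{\nu^k}.
\end{multline*}
The register $X$ is classical in $\nu^k$, so the sum of the last two terms is
nonnegative by (\ref{wm}), applied for each value of $X$. The lower limit of the
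left hand side is thus at least $2h_m$. By (\ref{close}) and by uniform
continuity of the conditional entropy at the energy bound $N+1$, replacing
$\tilde\omega^k$ by $\omega^k$ changes this limit by an amount which vanishes as
$m\to\infty$. Since $h_m\to H_q(\rho,\Phi)$, the lemma follows, and with it the
theorem. $\square$

\begin{remark}
The converse uses only the bound on $I(S_0;D_0)$. It therefore remains valid for
mixed shared states, if their amount is measured by one half of the mutual
information.
\end{remark}

\section{Coincidence of the assisted and unassisted capacities}

The case $r_*=0$ of Theorem \ref{sat} turns the necessary condition of
\cite[Theorem 2]{HS} into a criterion, which also covers the regularized
capacity and the capacity with feedback.

\begin{corollary}\label{coin}
Under the assumptions of Theorem \ref{sat} the following statements are
equivalent:
\begin{enumerate}
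\item $C_\chi=\Cea$;
\item $C=\Cea$;
\item $\Cfb(0)=\Cea$;
\item some state $\rho\in\mathcal O$ has a spectral decomposition
$\rho=\sum_k\pi_k|k\rangle\langle k|$ with $\pi_k>0$ such that
$\Phi[|k\rangle\langle l|]=0$ for all $k\ne l$.
\end{enumerate}
\end{corollary}

\textbf{Proof.} The implications $1\Rightarrow2\Rightarrow3$ follow from
(\ref{chain}) and $\Cfb(0)\le\Cea$. If 3 holds, then $H_q(\rho,\Phi)=0$ for some
$\rho\in\mathcal O$. All the spaces $K_j$ in (\ref{dec}) are then
one-dimensional, so the operators $P\Phi^*[Y]P$ are diagonal in a basis composed
of eigenvectors of the states $\lambda_j$. This is 4.

If 4 holds, apply Lemma \ref{refine} with the projectors $|k\rangle\langle k|$;
its proof is valid for countable ensembles. It shows that the output
$\chi$-quantity of the ensemble $\{\pi_k,|k\rangle\langle k|\}$ is at least
$I(\rho,\Phi)=\Cea$. Countable ensembles are admissible in the definition of
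$C_\chi$ \cite[Section 4]{HS}, so 1 follows. $\square$\medskip

Thus neither entangled inputs nor feedback can close a gap between $C_\chi$ and
$\Cea$. At the other extreme, the protocol of \cite{BSST} wastes no entanglement
at all.

\begin{corollary}\label{inj}
If $\Phi$ is injective as a linear map, then $\mathcal O$ consists of one state
$\rho_*$, and $r_*=H(\rho_*)$.
\end{corollary}

\textbf{Proof.} The range of $\Phi^*$ is weakly dense. Hence
$\mathcal N_\rho=\mathfrak B(\H_\rho)$ and $H_q(\rho,\Phi)=H(\rho)$ for every
$\rho$. Take two states of $\mathcal O$ with equal probabilities. For their
average $\bar\rho$ we have
\begin{equation*}
\Cea\ge I(\bar\rho,\Phi)\ge I(XR;B)=I(X;B)+\Cea .
\end{equation*}
So $I(X;B)=0$, and the two states coincide by injectivity. $\square$\medskip

A Bosonic Gaussian channel acts on the Weyl operators by
$\Phi^*[W_B(z)]=f(z)W_A(Kz)$, where $f$ does not vanish. If the rank of $K$
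equals the dimension of the input symplectic space, the output determines the
characteristic function of the input. Corollary \ref{inj} then applies with any
positive definite quadratic Hamiltonian $F$. If moreover $N>N_0$, then $\Cea>0$,
so $\rho_*$ is mixed and $\Cfb(0)<\Cea$. This strengthens the inequality
$C_\chi<\Cea$ obtained for such channels in \cite{HS}.

For the one-mode attenuator, amplifier and classical noise channel with
$F=a^\dagger a$, the state $\rho_*$ is thermal with $N$ photons \cite{HW}. Hence
\begin{equation*}
r_*=(N+1)\log(N+1)-N\log N
\end{equation*}
for every nonzero transmission coefficient and every noise level. Likewise,
$r_*=\log d$ for every nonconstant depolarizing channel in dimension $d$.

\section{On additivity of the capacity with limited entanglement}

In this section $\Phi$ is a finite-dimensional channel without constraint and
$d=\dim\H_A$. Charging a price $s\in[0,1]$ for entanglement, we define
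\begin{equation*}
L_s(\Phi)=\max_\mu\left[I(\mu,\Phi)-s\,e(\mu)\right].
\end{equation*}
The maximum is attained, by compactness and Carath\'eodory's theorem. The
function $L_s(\Phi)$ is the Legendre transform of the concave nondecreasing
function $C^{(1)}(\Phi,r)$. At $s=0$ it equals $\Cea$ and is additive. The next
theorem shows that $s=0$ is never an isolated point of additivity.

\begin{theorem}\label{add}
For every finite-dimensional channel $\Phi$ there is $s_0>0$ such that
\begin{equation}\label{Ladd}
L_s(\Phi^{\otimes n})=nL_s(\Phi)\qquad\text{for all }n\text{ and all }s\in[0,s_0].
\end{equation}
Consequently $C(r)=C^{(1)}(\Phi,r)$ for all $r\ge r_0$, where $r_0=e(\mu_0)$ and
$\mu_0$ is any ensemble attaining $L_{s_0}(\Phi)$.
\end{theorem}

We call a channel $\Phi$ \emph{irreducible} if only scalar operators commute
with the whole range of $\Phi^*$. For a nondegenerate output state $\omega$ put
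\begin{equation*}
G_{s,\omega}(\tau)=(1-s)H(\tau)-H(\widehat\Phi[\tau])-\Tr\Phi[\tau]\log\omega .
\end{equation*}
We take the minimal environment, so that $\widehat\Phi[\tau]$ is nondegenerate
whenever $\tau$ is. The contraction coefficient $\gamma(\widehat\Phi,\tau)\le1$
in the following lemma is defined by formula (\ref{gamma}) in the Appendix.

\begin{lemma}\label{irr}
Let $\Phi$ be irreducible. Then every maximizer of $G_{0,\omega}$ is
nondegenerate, and $\gamma(\widehat\Phi,\tau)<1$ for every nondegenerate state
$\tau$.
\end{lemma}

\textbf{Proof.} Let a maximizer $\tau$ have support projector $P\ne I$, and let
$\nu$ be the state proportional to $I-P$. First order perturbation of the
eigenvalues gives
\begin{equation*}
G_{0,\omega}((1-t)\tau+t\nu)=G_{0,\omega}(\tau)+(1-w)\,t\log(1/t)+O(t),
\end{equation*}
where $w$ is the weight of $\widehat\Phi[\nu]$ on the kernel of
$\widehat\Phi[\tau]$. Maximality forces $w=1$. Thus $V$ maps the ranges of $P$
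and $I-P$ into subspaces $\H_B\otimes\H_1$ and $\H_B\otimes\H_1^\perp$. Then
$P\Phi^*[Y](I-P)=0$ for all $Y$, contrary to irreducibility.

Suppose that $\gamma(\widehat\Phi,\tau)=1$. Let $\Gamma$ be the adjoint of
$\widehat\Phi^*$ with respect to the weighted inner products; it is the unital
completely positive map (\ref{adj}). Then $\widehat\Phi^*\circ\Gamma$ has a
fixed point $X\ne0$ with $\Tr\tau X=0$. We may take $X$ Hermitian. For
$Z=\Gamma[X]$ the Kadison inequality gives
\begin{equation*}
X^2=\widehat\Phi^*[Z]^2\le\widehat\Phi^*[Z^2]\le\widehat\Phi^*\circ\Gamma[X^2].
\end{equation*}
The two ends have the same mean in the nondegenerate state $\tau$, so equality
holds throughout. This means that $(I_B\otimes Z)V=VX$. Hence $X$ commutes with
all the operators $V^*(Y\otimes I_E)V$, again contrary to irreducibility.
$\square$\medskip

\textbf{Proof of Theorem \ref{add}.} We may assume that $\Phi[I]$ is
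nondegenerate. Decompose the algebra generated by the range of $\Phi^*$ into
factors:
\begin{equation*}
\H_A=\bigoplus_jK_j\otimes L_j,\qquad
\Phi^*[Y]=\bigoplus_j\Phi_j^*[Y]\otimes I_{L_j}.
\end{equation*}
Each $\Phi_j$ is an irreducible channel from $K_j$ to $B$. Let $G^j_{s,\omega}$
be the function $G_{s,\omega}$ for this channel. It is the restriction of the
function for $\Phi$ to the states $\tau\otimes|l\rangle\langle l|$, for any unit
vector $|l\rangle\in L_j$.

Let $\omega_s$ be the average output state of an ensemble attaining $L_s(\Phi)$.
Add an arbitrary state $\tau$ to this ensemble with probability $t$, and
differentiate at $t=0$ using (\ref{imu}). Optimality implies that $\omega_s$ is
nondegenerate, since otherwise the derivative would be $+\infty$ for $\tau=I/d$,
and that
\begin{equation}\label{kkt}
G_{s,\omega_s}(\tau)\le L_s(\Phi)\qquad\text{for all }\tau .
\end{equation}
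For $\tau=I/d$ this bounds $-\Tr\Phi[I]\log\omega_s$ uniformly in $s$. Hence all
the states $\omega_s$ lie in a compact set of nondegenerate states.

There are $a>0$ and $s_1>0$ such that, for $s\le s_1$ and all $j$, every
maximizer of $G^j_{s,\omega_s}$ is at least $aI_{K_j}$. Otherwise, letting
$s\to0$ along a suitable sequence, we would obtain a degenerate maximizer of
some $G^j_{0,\omega}$, in contradiction with Lemma \ref{irr}. By the same lemma
and by continuity, there is $\gamma<1$ such that
$\gamma(\widehat\Phi_j,\tau)\le\gamma$ for all $j$ and all states
$\tau\ge aI_{K_j}$. Let $\kappa>0$ be the constant (\ref{kappa}) for these $d$,
$a$ and $\gamma$, and put $s_0=\min\{s_1,\kappa/2\}$.

Fix $s\le s_0$. Let $\tau_j$ be a maximizer of $G^j_{s,\omega_s}$ and let $g_j$
be the maximal value, so that $g_j\le L_s(\Phi)$ by (\ref{kkt}). Since $\tau_j$
is an interior point of the state space,
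\begin{equation}\label{stat}
-(1-s)\log\tau_j+\widehat\Phi_j^*\!\left[\log\widehat\Phi_j[\tau_j]\right]
-\Phi_j^*[\log\omega_s]=g_jI_{K_j}.
\end{equation}
Take any indices $j_1,\dots,j_n$ and any state $\rho$ on
$K_{j_1}\otimes\dots\otimes K_{j_n}$. Put $\Psi=\bigotimes_i\Phi_{j_i}$,
$\widehat\Psi=\bigotimes_i\widehat\Phi_{j_i}$ and
$\tau=\bigotimes_i\tau_{j_i}$. Summing (\ref{stat}) over the factors and using
Proposition \ref{sdpi} in the Appendix, we get
\begin{equation}\label{main}
\begin{aligned}
&(1-s)H(\rho)-H(\widehat\Psi[\rho])-\Tr\Psi[\rho]\log\omega_s^{\otimes n}\\
&\qquad=\sum_ig_{j_i}-(1-s)H(\rho\|\tau)+H(\widehat\Psi[\rho]\|\widehat\Psi[\tau])\\
&\qquad\le nL_s(\Phi)-(\kappa-s)H(\rho\|\tau).
\end{aligned}
\end{equation}

Now let $\mu$ be an ensemble for $\Phi^{\otimes n}$. Refine it by the tensor
products of the projectors $I_{K_j}\otimes|l\rangle\langle l|$, where
$|l\rangle$ runs over a basis of $L_j$. By Lemma \ref{refine} this does not
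decrease $I(\mu,\Phi^{\otimes n})-s\,e(\mu)$, and every state of the refined
ensemble is covered by (\ref{main}). The first term in (\ref{imu}) satisfies
\begin{equation*}
H(\Phi^{\otimes n}[\bar\rho])\le-\Tr\Phi^{\otimes n}[\bar\rho]\log\omega_s^{\otimes n}.
\end{equation*}
Averaging (\ref{main}) over the ensemble therefore gives the inequality ``$\le$''
in (\ref{Ladd}). The opposite inequality is obtained with product ensembles.

Finally, $s_0$ is the slope of a supporting line of $C^{(1)}(\Phi,\cdot)$ at
$r_0$. At every $r\ge r_0$ there is thus a supporting line of slope
$s\in[0,s_0]$, that is, $C^{(1)}(\Phi,r)=L_s(\Phi)+sr$. By (\ref{shor}) and
(\ref{Ladd}), the right hand side is an upper bound for $C(r)$.
$\square$\medskip

For irreducible channels the ensembles can be dispensed with as well.

\begin{corollary}\label{window}
Let $\Phi$ be irreducible. Then $I(\rho,\Phi)$ has a unique maximizer $\rho_*$,
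which is nondegenerate, $r_*=H(\rho_*)$, and
\begin{equation}\label{formula}
C(r)=\max\{I(\rho,\Phi)\,:\,H(\rho)\le r\},\qquad r\ge r_0 .
\end{equation}
If $\rho_*\ne I/d$, then $r_0<r_*$.
\end{corollary}

\textbf{Proof.} There is only one index $j$, and $\kappa-s>0$ in (\ref{main}).
The case $n=1$ of this inequality shows that, for $s\le s_0$, an ensemble
attaining $L_s(\Phi)$ consists of one uniquely determined nondegenerate state
$\rho_s$. In particular $\rho_*=\rho_0$ is unique and
$\mathcal N_{\rho_*}=\mathfrak B(\H_A)$, so that $r_*=H(\rho_*)$. An ensemble
attaining $C^{(1)}(\Phi,r)$ with $r\ge r_0$ attains $L_s(\Phi)$ for a supporting
slope $s\le s_0$. This gives (\ref{formula}).

If $r_0=H(\rho_{s_0})\ge H(\rho_*)$, then $\rho_*$ maximizes both $I(\rho,\Phi)$
and $I(\rho,\Phi)-s_0H(\rho)$. Being nondegenerate, it is a stationary point of
the entropy, and so equals $I/d$. $\square$

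\begin{remark}
If the input and output dimensions are at least $2$, almost every channel is
irreducible and has $\rho_*\ne I/d$. Indeed, the reducible channels lie in a
proper algebraic subset. In the interior of the set of channels, $I/d$ maximizes
the concave function $I(\rho,\Phi)$ precisely when
$\widehat\Phi^*[\log\widehat\Phi[I]]-\Phi^*[\log\Phi[I]]$ is scalar. This is a
real-analytic condition. It fails near the channel which outputs the symbol $1$
with probability $\frac12\langle1|\rho|1\rangle$ and the symbol $0$ otherwise,
because for this channel the optimal value of $\langle1|\rho|1\rangle$ is
$2/5\ne1/d$.
\end{remark}

In the remaining case $\rho_*=I/d$ the loss below saturation is linear, with an
explicit constant.

\begin{corollary}\label{flat}
Suppose that $d\ge2$, that $I/d$ maximizes $I(\rho,\Phi)$, and that
$\gamma=\gamma(\widehat\Phi,I/d)<1$. Let $\kappa$ be given by (\ref{kappa}) with
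$a=1/d$. Then $C(r)\le\Cea-\kappa(\log d-r)$. In particular,
\begin{equation*}
\Cea-C\ge\min\left\{\tfrac12\log d,\ \tfrac29\log(1/\gamma)\right\}.
\end{equation*}
\end{corollary}

\textbf{Proof.} Since $\log(I/d)$ is scalar, relation (\ref{stat}) holds for the
channel $\Phi$ itself and for every $s$, with $I/d$, $\Phi[I/d]$ and
$\Cea-s\log d$ in place of $\tau_j$, $\omega_s$ and $g_j$. The computation
(\ref{main}) with $s=\kappa$ gives
$L_\kappa(\Phi^{\otimes n})\le n(\Cea-\kappa\log d)$. It remains to use
(\ref{shor}) and the inequality $4d^{5/2}\le d^{9/2}$. $\square$

\begin{remark}
Theorem \ref{add} also bears on quantum communication. Suppose that classical
and quantum information are sent at the rates $c,q\ge0$ with entanglement at the
rate $r$. By the quantum dynamic capacity theorem \cite[Ch.~25]{Wilde}, these
rates obey the regularized forms of the inequalities
\begin{equation*}
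c+2q\le I(\mu,\Phi),\qquad c+q-r\le I(\mu,\Phi)-e(\mu).
\end{equation*}
Adding them with the weights $1-s$ and $s$, we obtain the single-letter bound
$c+(2-s)q-sr\le L_s(\Phi)$ for $s\le s_0$. For an irreducible channel it is
attained by the father protocol with the input $\rho_s$, for which $c=0$,
$q=\frac12I(\rho_s,\Phi)$ and $r=H(\rho_s)-q$.
\end{remark}

\section{Appendix: strong data processing for product channels}

For a nondegenerate state $\sigma$ on a finite-dimensional space let
$L_p(\sigma)$ be the space of operators with the norm
$\|X\|_{p,\sigma}=\|\sigma^{1/2p}X\sigma^{1/2p}\|_p$, $1\le p\le\infty$. These
spaces form a complex interpolation scale, and spaces with conjugate exponents
are dual with respect to the inner product
$\Tr\sigma^{1/2}X^*\sigma^{1/2}Y$ \cite{Kos,Bei}.

Let $\Lambda$ be a channel for which $\Lambda[\sigma]$ is nondegenerate. Then
$\Lambda^*$ is a contraction from $L_p(\Lambda[\sigma])$ to $L_p(\sigma)$ for
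every $p$ \cite{Bei}. Its adjoint is
\begin{equation}\label{adj}
\Gamma[X]=\Lambda[\sigma]^{-1/2}\Lambda[\sigma^{1/2}X\sigma^{1/2}]\Lambda[\sigma]^{-1/2}.
\end{equation}
The map $\Lambda^*$ preserves the identity and sends operators with zero mean to
operators with zero mean. Its norm on the latter is
\begin{equation}\label{gamma}
\gamma(\Lambda,\sigma)=\max\left\{\|\Lambda^*[Y]\|_{2,\sigma}\,:\,
\|Y\|_{2,\Lambda[\sigma]}\le1,\ \Tr\Lambda[\sigma]Y=0\right\}.
\end{equation}

The classical prototype of the next statement is due to Ahlswede and G\'acs
\cite{AG}, and a quantum version under detailed balance was proved in \cite{GR}.
The proof combines Bonami's fourth moment induction \cite{Bon} with complex
interpolation. A $2\to4$ estimate followed by interpolation was used for
products of quantum semigroups in \cite{TPK}.

\begin{property}\label{sdpi}
Let $\Lambda_1,\dots,\Lambda_n$ be channels with input dimensions at most $d$.
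Let $\sigma_i\ge aI$ be states such that $\Lambda_i[\sigma_i]$ is nondegenerate
and $\gamma(\Lambda_i,\sigma_i)\le\gamma<1$. Put $\Lambda=\bigotimes_i\Lambda_i$,
$\sigma=\bigotimes_i\sigma_i$ and
\begin{equation}\label{kappa}
\kappa=\min\left\{\frac12,\ \frac{\log(1/\gamma)}{\log(4d^2a^{-1/2})}\right\}.
\end{equation}
Then $H(\Lambda[\rho]\|\Lambda[\sigma])\le(1-\kappa)H(\rho\|\sigma)$ for every
state $\rho$.
\end{property}

\textbf{Proof.} Each space $L_2(\sigma_i)$ is the orthogonal sum of the scalars
and of the operators with zero mean. Accordingly, every $X\in L_2(\sigma)$ is an
orthogonal sum $\sum_kX^{(k)}$, where $X^{(k)}$ is a combination of product
operators in which $k$ factors have zero mean and the others are scalar. Put
$b=4d^2a^{-1/2}$. We show by induction on $n$ that
\begin{equation}\label{bonami}
\|X\|_{4,\sigma}^2\le\sum_kb^k\|X^{(k)}\|_{2,\sigma}^2 .
\end{equation}

Let $e_0=I,e_1,\dots,e_m$, $m<d^2$, be an orthonormal basis of $L_2(\sigma_1)$.
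Write $X=\sum_le_l\otimes X_l$ and $\sigma=\sigma_1\otimes\sigma'$, and put
$\tilde e_l=\sigma_1^{1/8}e_l\sigma_1^{1/8}$,
$\tilde X_l=\sigma'^{1/8}X_l\sigma'^{1/8}$. Then
\begin{equation*}
\|X\|_{4,\sigma}^4=\sum_{l_1,\dots,l_4}
\Tr\left[\tilde e_{l_1}\tilde e_{l_2}^*\tilde e_{l_3}\tilde e_{l_4}^*\right]
\Tr\left[\tilde X_{l_1}\tilde X_{l_2}^*\tilde X_{l_3}\tilde X_{l_4}^*\right].
\end{equation*}
If exactly one of the four indices is nonzero, the first trace equals
$\Tr\sigma_1e_l$ or its conjugate, and so vanishes. We bound the other terms by
H\"older's inequality, using $\|\tilde e_0\|_4=1$ and
$\|\tilde e_l\|_4\le\|\tilde e_l\|_2\le a^{-1/4}$. With
$u=\|X_0\|_{4,\sigma'}$ and $t=a^{-1/4}\sum_{l\ge1}\|X_l\|_{4,\sigma'}$ this
gives
\begin{equation*}
\|X\|_{4,\sigma}^4\le u^4+6u^2t^2+4ut^3+t^4\le(u^2+4t^2)^2 .
\end{equation*}
By the Cauchy--Schwarz inequality,
$\|X\|_{4,\sigma}^2\le\|X_0\|_{4,\sigma'}^2+b\sum_{l\ge1}\|X_l\|_{4,\sigma'}^2$,
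which is the induction step.

Consider the analytic family of maps $X\mapsto\sum_kb^{-zk/2}X^{(k)}$. For
$\mathrm{Re}\,z=0$ they are isometries of $L_2(\sigma)$. For $\mathrm{Re}\,z=1$
they are contractions from $L_2(\sigma)$ to $L_4(\sigma)$, by (\ref{bonami}).
Stein's interpolation theorem at $z=2\kappa$ gives
\begin{equation*}
\|X\|_{q,\sigma}^2\le\sum_kb^{2\kappa k}\|X^{(k)}\|_{2,\sigma}^2,
\qquad q=\frac2{1-\kappa}.
\end{equation*}
If $X=\Lambda^*[Y]$, then
$\|X^{(k)}\|_{2,\sigma}\le\gamma^k\|Y^{(k)}\|_{2,\Lambda[\sigma]}$, because each
$\Lambda_i^*$ respects the orthogonal decomposition of its factor. Since
$b^\kappa\gamma\le1$, the map $\Lambda^*$ is a contraction from
$L_2(\Lambda[\sigma])$ to $L_q(\sigma)$.

It is also a contraction in the operator norm. By interpolation it is a
contraction from $L_{2/v}(\Lambda[\sigma])$ to $L_{q/v}(\sigma)$ for all
$v\in(0,1]$. By duality,
\begin{equation*}
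\|\Gamma[X]\|_{\beta,\Lambda[\sigma]}\le\|X\|_{\alpha,\sigma},\qquad
1-\frac1\alpha=\frac vq,\quad1-\frac1\beta=\frac v2 .
\end{equation*}
Take $X=\sigma^{-1/2}\rho\,\sigma^{-1/2}$. Then
$\log\|X\|_{\alpha,\sigma}=(1-1/\alpha)\widetilde H_\alpha(\rho\|\sigma)$, where
$\widetilde H_\alpha$ is the sandwiched R\'enyi divergence, and similarly for
$\Gamma[X]$. Therefore
\begin{equation*}
\widetilde H_\beta(\Lambda[\rho]\|\Lambda[\sigma])\le\frac2q\,\widetilde H_\alpha(\rho\|\sigma).
\end{equation*}
As $v\to0$, both orders tend to $1$ and both divergences tend to the relative
entropy. $\square$

\end{document}
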